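\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\thesection}{\Alph{section}}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
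\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spn}{Sp}

\begin{document}

\title{Hodge ideals for $\QQ$-divisors via classical vanishing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Musta\c{t}\u{a} and Popa on the basic
properties of Hodge ideals of $\QQ$-divisors. It uses untwisted logarithmic forms
on a cyclic cover, and replaces the theorems on mixed Hodge modules by classical
results of Deligne and Steenbrink. It also sharpens the non-triviality criteria,
answering a question of Musta\c{t}\u{a} and Popa.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Musta\c{t}\u{a} and Popa in
\cite{MP}. The point is that Hodge ideals can be treated much as multiplier ideals
are, using resolution of singularities and classical vanishing theorems. Mixed Hodge
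modules are needed only to check that our ideals are those of \cite{MP}.

Let $X$ be a smooth complex variety of dimension $n\ge1$, and $D$ an effective
$\QQ$-divisor with support $Z$. Locally $D=\alpha\cdot\dv(h)$, and $h^{-\alpha}$
becomes a regular function on a cyclic \'etale cover $V$ of $U=X\smallsetminus Z$.
The $\cD_X$-module $\cM(h^{-\alpha})=\cO_X(*Z)h^{-\alpha}$ is a summand of the direct
image of $\cO_V$, from which it inherits Saito's Hodge filtration. The Hodge ideals
are determined by
\[
F_k\cM(h^{-\alpha})=I_k(D)\otimes\cO_X(kZ)h^{-\alpha}.
\]
To compute them, extend $V\to X$ to a projective morphism $g\colon W\to X$, with $W$
smooth and $B=W\smallsetminus V$ a simple normal crossing divisor. The filtration
then comes from the complexes
\[
\Omega_W^{n-k}(\log B)\to\Omega_W^{n-k+1}(\log B)\otimes g^*F_1\cD_X\to\cdots\to
\omega_W(B)\otimes g^*F_k\cD_X .
\]
In \cite{MP} this description is transferred to a log resolution of $(X,D)$, which
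requires a twisted complex and a toric computation. We stay on $W$, and take an
eigenspace at the end of each argument. We prove the following, including the precise
and more general forms of (iv)--(viii) to which the statement in \cite{MP} refers.

\begin{introthm}[{\cite[Theorem A]{MP}}]\label{main}
The Hodge ideals have the following properties.

\noindent
(i) $I_0(D)$ equals the multiplier ideal $\mathcal I((1-\epsilon)D)$ for
$0<\epsilon\ll1$. It is therefore trivial exactly when $(X,D)$ is log canonical; see
\S\ref{s:first}.

\noindent
(ii) For $Z$ a simple normal crossing divisor,
$I_k(D)=I_k(Z)\otimes\cO_X(Z-\lceil D\rceil)$. Here $I_k(Z)$ is an explicit monomial
ideal, trivial when $Z$ is smooth; see \S\ref{s:snc} and Corollary~\ref{criteria}.

\noindent
(iii) $F_j\cD_X\cdot F_k\cM(h^{-\alpha})=F_{k+j}\cM(h^{-\alpha})$ whenever $k\ge n-1$
and $j\ge0$; see \S\ref{s:first}.

\noindent
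(iv) The multiplicities of $D$ and $Z$ bound from below the order of vanishing of
$I_k(D)$; see Theorem~\ref{bound} and \S\ref{s:nontriv}.

\noindent
(v) A Nadel-type vanishing theorem holds for $I_k(D)$ when $X$ is projective; see
\S\ref{s:van}.

\noindent
(vi) $I_k(D|_Y)\subseteq I_k(D)\cdot\cO_Y$ for every smooth divisor $Y$ on which $Z$
cuts out a reduced divisor, and the two agree for general $Y$; see \S\ref{s:res}.

\noindent
(vii) In a smooth family with a section $s$, in which the support of $D$ has reduced
fibers, the condition $I_k(D_t)\not\subseteq\mathfrak m_{s(t)}^q$ is open in $t$; see
\S\ref{s:semi}.

\noindent
(viii) $I_k(D_1+D_2)\subseteq I_k(D_1)\cdot I_k(D_2)$ whenever $D_1$ and $D_2$ have no
common component; see \S\ref{s:sub}.
\end{introthm}

The proof in \cite{MP} uses Saito's strictness and vanishing theorems, the
$V$-filtration, and the behavior of mixed Hodge modules under base change,
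non-characteristic restriction and exterior products. None of these is used here.
Strictness follows from duality on $T^*X$ (\S\ref{s:direct}), and restriction to a
hypersurface $t=0$ from the map $\eta\mapsto\eta\wedge dt$ (\S\ref{s:res}). For (iv),
\cite{MP} combines a birational transformation rule with a deformation to ordinary
singularities and a separate computation for these. We replace all three by one
estimate, which gives more.

\begin{introthm}\label{bound}
Let $S\subseteq Z$ be an irreducible closed subset of codimension $r$ in $X$. Put
$a=\mult_SZ$, $b=\mult_SD$ and $o_k=\ord_SI_k(D)$. Then $o_0\ge b-r$, and
\[
o_k\ge\min\{o_{k-1}+a-1,\ ka+b-r\}\quad\text{for}\quad k\ge1.
\]
\end{introthm}

In particular, $I_k(D)$ vanishes at every singular point $x$ of $Z$ with
$k\mult_xZ+\mult_xD>n$. This answers \cite[Question 11.10]{MP}, which is settled
there for $D=\alpha Z$.

Several ingredients come from earlier work. The complex above is due to Saito
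\cite{Sa2}, and is the basis of \cite{MP1}. Lemma~\ref{nakano} is a variant of known
results, proved by standard methods; compare \cite[\S6]{EV2}, \cite[\S32]{MP1} and
\cite{AMPW}. Chen \cite{Che} already replaced Saito's vanishing theorem in (v) by
vanishing for logarithmic forms, starting from the resolution formula of \cite{MP}.
He also removed the hypothesis that $\cO_X(\ell D)$ has an $\ell$-th root, which we
keep as in \cite{MP}. Davis and Yang \cite{DY} shortened his proof using twisted Hodge
modules. For reduced divisors, restriction to a general hypersurface was treated on a
resolution in \cite[Theorem 16.1]{MP1}, while \cite{MP2} uses the $V$-filtration for
arbitrary hypersurfaces and notes the lack of a classical proof. The last step of (v)
follows \cite{MP}. The deduction of (vii) and (viii) from restriction follows
\cite{MP2} and, before it, \cite{DEL} and \cite[\S9.5]{Laz}.

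\section{Hodge ideals via covers, and first properties}

We work over $\CC$. Auxiliary smooth varieties may be disconnected, but have pure
dimension. Given algebraic local coordinates $x_1,\dots,x_n$, we write $\partial_i$ for
the dual vector fields and $dx=dx_1\wedge\dots\wedge dx_n$.

\subsection{Logarithmic forms}\label{s:log}
A \emph{log pair} $(W,B)$ consists of a smooth variety and a reduced simple normal
crossing divisor. We quote four facts about a log pair of dimension $n$.

\begin{enumerate}
\item[(F1)] If $W$ is projective and $W\smallsetminus B$ is affine, then
$H^q(W,\Omega^p_W(\log B))=0$ for $p+q>n$. Indeed, this group is a subquotient of
$H^{p+q}(W\smallsetminus B,\CC)=0$ by \cite[Corollaire 3.2.13]{Del}.
\item[(F2)] Let $\mu\colon W\to W_0$ be projective and birational, and an isomorphism
over the complement of a closed set $\Sigma$ with $\mu^{-1}(\Sigma)=B$. Then
$R^q\mu_*\big(\Omega_W^p(\log B)(-B)\big)=0$ for $p+q>n$ \cite[Theorem 2(b)]{Ste}.
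(The assertion is local on $W_0$, so it reduces to the projective case by
compactifying.)
\item[(F3)] If in (F2) $(W_0,\Sigma)$ is also a log pair, then pull-back gives
$\Omega^p_{W_0}(\log\Sigma)\simeq\R\mu_*\Omega_W^p(\log B)$; see
\cite[Lemmas 1.2 and 1.5]{EV1}, \cite[Theorem 31.1(i)]{MP1}.
\item[(F4)] The logarithmic de Rham complex $\Omega_W^{n+\bullet}(\log B)\otimes\cD_W$
is a filtered resolution of the right $\cD_W$-module $\omega_W(*B)$ with its Hodge
filtration $\omega_W(B)\cdot F_\bullet\cD_W$. This is a local Koszul computation; see
\cite[Proposition 3.11(ii)]{Sa2}, \cite[Proposition 3.1]{MP1}.
\end{enumerate}

\begin{lemma}\label{nakano}
Let $(W,B)$ be a log pair of dimension $n$, and let
$W\xrightarrow{\phi}P\xrightarrow{\psi}T$ be projective morphisms such that
$W\smallsetminus B\to P$ is affine. If $A$ is a $\psi$-ample line bundle, then
\[
R^q(\psi\phi)_*\big(\Omega^p_W(\log B)\otimes\phi^*A\big)=0\quad\text{for}\quad p+q>n.
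\]
\end{lemma}

\begin{proof}
We may assume that $T$ is affine. Call $P=T$, $A=\cO_T$ the untwisted case. We first
show that, for fixed $T$, it implies the general case.

Take a general section $s$ of $A^m$, with $m\gg0$, and let $\tau\colon W'\to W$ be the
cyclic cover obtained by extracting an $m$-th root of $\phi^*s$. This root defines a
smooth divisor $H$ with $\cO_{W'}(H)=\tau^*\phi^*A$. With $B'=\tau^*B$, the pair
$(W',B'+H)$ is a log pair with affine complement. Since $\Omega_W^p(\log B)$ is the
invariant summand of $\tau_*\Omega^p_{W'}(\log B')$, it suffices to treat the middle
term of
\[
0\to\Omega^p_{W'}(\log(B'+H))\to\Omega^p_{W'}(\log B')(H)\to
\Omega_H^p(\log B'|_H)(H)\to0 .
\]
For $p+q>n$, the left term has no $H^q$ by the untwisted case, and the right term has
none by induction on $n$, the case $n=0$ being trivial.

By (F1), the lemma now holds when $T$ is a point. It remains to prove the untwisted
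case for affine $T$. Extend $\phi$ to a morphism
$\bar\phi\colon\overline W\to\overline T$ of projective varieties, where
$(\overline W,\overline B)$ is a log pair with the same affine complement as $(W,B)$.
We know that $H^q(\overline W,\Omega^p_{\overline W}(\log\overline B)\otimes
\bar\phi^*A)=0$ for $p+q>n$ and all ample $A$ on $\overline T$. For $A$ sufficiently
ample, this group is the space of sections of the globally generated sheaf
$R^q\bar\phi_*\Omega^p_{\overline W}(\log\overline B)\otimes A$, which is therefore
zero.
\end{proof}

\subsection{The filtration associated to a cover}\label{s:cover}
Fix a reduced divisor $Z$ on $X$, with complement $U$. A \emph{cover} is a finite
\'etale surjection $V\to U$. We write $\pi\colon V\to X$ for the induced affine
morphism, and $\cN=\pi_*\omega_V$. This is a right $\cD_X$-module, with
$(f\,dx)\partial_i=-\partial_i(f)\,dx$.

A \emph{model} of $V$ is a log pair $(W,B)$ with $W\smallsetminus B=V$, together with a
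projective morphism $g\colon W\to X$ extending $\pi$. Necessarily $B=g^{-1}(Z)$ as
sets. Models are obtained by resolving the normalization of $X$ in $V$. Let
$C_k=C_k(W)$ be the complex of right $g^{-1}\cO_X$-modules with
\[
C_k^{-j}=\Omega_W^{n-j}(\log B)\otimes g^*F_{k-j}\cD_X,\qquad
\delta(\eta\otimes Q)=d\eta\otimes Q+\sum_i(dx_i\wedge\eta)\otimes\partial_iQ,
\]
where the $x_i$ are coordinates on $X$. The formula $\ev(\eta\otimes Q)=\eta|_V\cdot Q$
in degree $0$ defines a morphism of complexes $\ev\colon C_k\to\omega_W(*B)$. We put
\[
F_k\cN=\operatorname{Im}\big(\ev\colon R^0g_*C_k\to\cN\big).
\]

Let $C=\bigcup_kC_k$. By (F4), $\R g_*C$ is the $\cD$-module direct image
$g_+\omega_W(*B)=\pi_+\omega_V=\cN$. The resulting isomorphism $R^0g_*C\simeq\cN$ is
$\ev$, as one sees over $U$. Again by (F4), $F_k\cN$ is the direct image filtration.
By definition, this is Saito's Hodge filtration, indexed as for the associated left
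module.

\begin{lemma}\label{functorial}
The filtration $F_\bullet\cN$ is independent of the model. It is preserved by
pull-back along morphisms of covers, and commutes with \'etale base change on $X$.
\end{lemma}

\begin{proof}
A morphism of covers $V'\to V$ extends to $\sigma\colon W'\to W$ for a suitable model
$W'$. Pulling back logarithmic forms gives $C_k(W)\to\R\sigma_*C_k(W')$, compatibly
with $\ev$. For the identity of $V$ this is an isomorphism by (F3), and any two models
are dominated by a third. The last assertion follows from flat base change for the
$\cO_W$-linear complexes $C_k/C_{k-1}$.
\end{proof}

\subsection{Computation of direct images}\label{s:direct}
Let $\cS=\gr\cD_X=\operatorname{Sym}T_X$. For a filtered right $\cD_X$-module $\cN$,
let $\Spn_k(\cN)$ be the Koszul complex with $\gr_{k-j}\cN\otimes\wedge^jT_X$ in
degree $-j$.

\begin{theorem}\label{direct}
For every model and every $k\ge0$, the following hold.
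\begin{enumerate}
\item[(a)] $R^ig_*C_k=0$ for $i\ne0$, and $\ev\colon R^0g_*C_k\to F_k\cN$ is an
isomorphism. Moreover, $\R g_*(C_k/C_{k-1})\simeq\gr_k\cN$.
\item[(b)] $\Spn_k(\cN)\simeq\R g_*\Omega_W^{n-k}(\log B)[k]$. In degree $0$ this is the
isomorphism
\[
F_k\cN/(F_{k-1}\cN\cdot F_1\cD_X)\simeq R^kg_*\Omega_W^{n-k}(\log B)
\]
induced by the projection of $C_k$ onto its term of degree $-k$.
\end{enumerate}
\end{theorem}

\begin{proof}
View
\[
K=\bigoplus_kC_k/C_{k-1}=\Omega_W^{n+\bullet}(\log B)\otimes g^*\cS
\]
as a complex of vector bundles on $W\times_XT^*X$. It is the Koszul complex of the
section $\theta=\sum_idx_i\otimes\partial_i$ of the pull-back of $\Omega_W^1(\log B)$.
We regard $\mathcal K=\R g_*K$ and $\mathcal K'=\R g_*(K\otimes\cO_W(-B))$ as complexes
with coherent cohomology on $T^*X$.

Both have cohomology only in degrees $\le0$, because $R^qg_*$ kills the term of degree
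$p-n$ when $p+q>n$. For $\mathcal K$ this is Lemma~\ref{nakano} with $P=T=X$. For
$\mathcal K'$ it is (F2), with $W_0$ the normalization of $X$ in $V$, which is finite
over $X$.

Next, their supports have codimension $\ge n$. Indeed, $K$ is exact where
$\theta\neq0$. If $\theta$ vanishes at $(w,\xi)$, then $g^*\xi$ kills the values at $w$
of all logarithmic vector fields, hence the tangent space to the stratum of $(W,B)$
through $w$. By generic smoothness we can partition the strata into finitely many
smooth locally closed pieces, each mapping submersively onto a smooth locally closed
subvariety of $X$. Then $\xi$ lies in the conormal bundle of one of these
subvarieties, and each conormal bundle has dimension $n$.

The perfect pairings
$\Omega_W^p(\log B)\otimes\Omega_W^{n-p}(\log B)(-B)\to\omega_W$ and Grothendieck
duality for $W\times_XT^*X\to T^*X$ give
\[
\mathcal K\simeq\R\mathcal Hom_{\cS}(\mathcal K',\omega_X\otimes\cS)[n].
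\]
For a coherent sheaf supported in codimension $\ge n$, the sheaves
$\mathcal Ext^i_{\cS}(-,\omega_X\otimes\cS)$ vanish for $i<n$. As $\mathcal K'$ lies in
degrees $\le0$, it follows that $\mathcal K$ lies in degrees $\ge0$. Thus
$R^ig_*(C_k/C_{k-1})=0$ for $i\ne0$. By induction on $k$, we get $R^ig_*C_k=0$ for
$i\neq0$, and the maps $R^0g_*C_{k-1}\to R^0g_*C_k$ are injective. Their direct limit
is $R^0g_*C=\cN$, and (a) follows.

For (b), apply $-\otimes^{\mathbf L}_{\cS}\cO_X$ to $\gr\cN\simeq\R g_*K$, using the
Koszul resolution $\cS\otimes\wedge^\bullet T_X$ of $\cO_X$. The left side becomes
$\bigoplus_k\Spn_k(\cN)$. By the projection formula the right side becomes the direct
image of the restriction of $K$ to the zero section. There $\theta=0$, so this
restriction is $\bigoplus_k\Omega_W^{n-k}(\log B)[k]$. Now compare graded pieces.
\end{proof}

The statement of Theorem~\ref{direct} is a special case of Saito's results on direct
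images \cite{Sa1,Sa2}; for (b) see also \cite[Theorem 1.3]{Che}. Using duality to
place a complex in a single degree is a device familiar from generic vanishing theory
\cite{Hac}.

\begin{corollary}\label{level}
If the fibers of $g$ have dimension $\le d$, then $F_k\cN\cdot F_j\cD_X=F_{k+j}\cN$ for
$k\ge d$ and $j\ge0$.
\end{corollary}

\begin{proof}
The right side of the display in Theorem~\ref{direct}(b) is zero for $k>d$.
\end{proof}

\subsection{Definition of Hodge ideals}\label{s:def}
Suppose that $D=\alpha\cdot\dv(h)$, and choose $\ell\ge1$ with $\ell\alpha\in\ZZ$. The
\emph{cyclic cover} of $D$ is $V=\{y^\ell=h^{-\ell\alpha}\}\to U$. From now on $\cN$
refers to this cover. The right module associated to $\cM(h^{-\alpha})$ is
$\cM=\omega_X(*Z)y$, an eigenspace for the action of $\mu_\ell$ on $\cN$. The projector
$e\colon\cN\to\cM$ is a linear combination of automorphisms of $V$. It is therefore
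$\cD_X$-linear and, by Lemma~\ref{functorial}, preserves the filtration. Define
$J_k(D)\subseteq\cO_X(*Z)$ and $I_k(D)$ by
\[
F_k\cM:=\cM\cap F_k\cN=e(F_k\cN)=J_k(D)\,\omega_X\,y,\qquad
I_k(D)=J_k(D)\cdot\cO_X(-kZ).
\]
This is the definition in \cite{MP}. We will see in \S\ref{s:snc} that
$I_k(D)\subseteq\cO_X$.

The construction involves only $\ell$ and the equation $h^{\ell\alpha}$ of $\ell D$.
Replacing $\ell$ by $m\ell$ replaces $V$ by $m$ copies of itself, and rescales $y$ by a
constant on each. Multiplying the equation by a unit rescales $y$ by a unit, after a
surjective \'etale base change. Hence $J_k(D)$ and $I_k(D)$ depend only on $D$, and are
defined globally. Finally, $D_0=D+Z-\lceil D\rceil$ has the same cyclic cover as $D$,
with $y$ multiplied by an equation of $\lceil D\rceil-Z$. Thus
\begin{equation}\label{period}
I_k(D)=I_k(D_0)\cdot\cO_X(Z-\lceil D\rceil).
\end{equation}

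\subsection{The ideal $I_0(D)$ and the generation level}\label{s:first}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (iii)]
We have $F_0\cN=g_*\omega_W(B)$. Since $h$ vanishes exactly along $B$, a top form $\eta$
on $V$ has at most simple poles along $B$ if and only if
$|h|^{2\epsilon\alpha}|\eta|^2$ is locally integrable on $W$, for $0<\epsilon\ll1$. The
map $g$ is proper and is a finite covering over $U$. For $\eta=wy\,dx$, the condition
therefore says that $|w|^2|h|^{-2(1-\epsilon)\alpha}$ is locally integrable on $X$. This
means that $w\in\mathcal I((1-\epsilon)D)$ \cite[\S9.3.D]{Laz}, which proves (i).

Every component of $W$ dominates $X$, so the fibers of $g$ have dimension $\le n-1$.
Applying $e$ to Corollary~\ref{level} gives (iii).
\end{proof}

\subsection{Simple normal crossing divisors}\label{s:snc}

\begin{proposition}\label{snc}
If $Z$ is defined by $x_1\cdots x_r$ in local coordinates, then
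\[
J_k(D)=\cO_X(Z-\lceil D\rceil)\cdot
\sum_{\beta\in\ZZ_{\ge0}^r,\ |\beta|\le k}\cO_X\,x^{-\beta}.
\]
Hence $I_k(D)=I_k(Z)\cdot\cO_X(Z-\lceil D\rceil)$, and for $r\geq 1$ the ideal $I_k(Z)$
is generated by the monomials $x_1^{c_1}\cdots x_r^{c_r}$ with $0\le c_i\le k$ and
$\sum c_i=(r-1)k$.
\end{proposition}

\begin{proof}
Write $h=ux_1^{a_1}\cdots x_r^{a_r}$ with $u$ a unit, and put $\alpha_i=\alpha a_i$. The
equations $t_0^\ell=u$ and $t_i^\ell=x_i$, for $1\le i\le r$, define a smooth variety
$W'$ that is \emph{finite} over $X$. It is a model of a cover $V'$, and
$y=(t_0t_1^{a_1}\cdots t_r^{a_r})^{-\ell\alpha}$ defines a morphism $V'\to V$. Pull-back
identifies $\cM$ with an eigenspace of $\mu_\ell^{r+1}$ in the module $\cN'$ of $V'$. By
Lemma~\ref{functorial} and Corollary~\ref{level} with $d=0$,
\[
F_k\cM\subseteq F_k\cN'=F_0\cN'\cdot F_k\cD_X.
\]
The integrability criterion of \S\ref{s:first} applies equally to $V'$, so
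$\cM\cap F_0\cN'=F_0\cM$. Projecting to the eigenspace, we get
$F_k\cM=F_0\cM\cdot F_k\cD_X$.

By (i), $F_0\cM$ is generated by $\eta=\prod_ix_i^{\lceil\alpha_i\rceil-1}y\,dx$. Modulo
$\cO_Xx^{-\beta}\eta$, the form $(x^{-\beta}\eta)\partial_i$ is zero for $i>r$, and for
$i\le r$ it equals
$(\beta_i+\alpha_i+1-\lceil\alpha_i\rceil)\,x_i^{-1}x^{-\beta}\eta$. The constant is
positive, so the formula follows by induction on $k$.
\end{proof}

This proves (ii). For arbitrary $D$, the proposition applies off the singular locus of
$Z$, which has codimension $\ge2$. Hence
$I_k(D)\subseteq\cO_X(Z-\lceil D\rceil)\subseteq\cO_X$.

\section{Multiplicity bounds and global vanishing}

\subsection{Non-triviality criteria}\label{s:nontriv}
We show that, modulo derivatives of $F_{k-1}\cM$, the sections of $F_k\cM$ have
logarithmic poles along the exceptional divisor of the blow-up of $S$. This is
inclusion \eqref{key} below. For homogeneous isolated singularities it can be read off
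the formulas of Saito \cite{Sa3} and Zhang \cite{Zha}.

\begin{proof}[Proof of Theorem~\ref{bound}]
Working near a general point of $S$, we may assume that $D=\alpha\cdot\dv(h)$ and that
$S$ is defined by coordinates $x_1,\dots,x_r$. Choose a model $W$ dominating the blow-up
$P$ of $X$ along $S$. Then $(x_1,\dots,x_r)\cO_W=\cO_W(-E)$ with $E$ supported on $B$,
and this line bundle is the pull-back of a relatively ample one on $P$.

For $\beta\in\ZZ_{\geq0}^n$ put $\|\beta\|=\beta_1+\dots+\beta_r$. Define
$\widetilde C_k\subseteq C_k$ by
\[
\widetilde C_k^{-j}=\bigoplus_{|\beta|\le k-j}
\Omega_W^{n-j}(\log B)(-\|\beta\|E)\otimes\partial^\beta .
\]
This is a subcomplex, because $d$ preserves $\Omega_W^\bullet(\log B)(-cE)$ for all $c$,
and in particular $dx_i\in\Omega^1_W(\log B)(-E)$ for $i\le r$. It has the same term of
degree $-k$ as $C_k$. Lemma~\ref{nakano} gives $R^{j+1}g_*\widetilde C_k^{-j}=0$ for all
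$j$, so $R^1g_*$ vanishes on the kernel of the projection
$\widetilde C_k\to\Omega_W^{n-k}(\log B)[k]$. Hence $R^0g_*\widetilde C_k$ surjects onto
$R^kg_*\Omega_W^{n-k}(\log B)$, and Theorem~\ref{direct}(b) gives
\begin{equation}\label{split}
F_k\cN=F_{k-1}\cN\cdot F_1\cD_X+\ev(R^0g_*\widetilde C_k).
\end{equation}

Let $v$ be any extension of the valuation $\ord_S$ to the function field of a component
of $V$. Since $W\to P$ is finite over the generic point of the exceptional divisor, $v$
is a multiple of the order along a component $B_v$ of $B$. At that generic point, the
forms $dx_1/x_1,\dots,dx_r/x_1,dx_{r+1},\dots,dx_n$ are a basis of the logarithmic
$1$-forms. As we are in characteristic zero, they remain a basis at the generic point
of $B_v$. Therefore $f\,dx$ has at most a simple pole along $B_v$ if and only if
$v(f)\ge-r$. The dual vector fields are tangent to $B_v$, so they do not lower $v$:
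\[
v(\partial_if)\ge v(f)-1\quad(i\le r),\qquad v(\partial_if)\ge v(f)\quad(i>r).
\]
A local section $f\,dx\otimes\partial^\beta$ of $\widetilde C_k^0$ at the generic point
of $B_v$ has $v(f)\ge\|\beta\|-r$, hence $v(\partial^\beta f)\ge-r$. So $\ev$ maps
$\widetilde C_k$ to the subsheaf of $\omega_W(*B)$ of forms with at most simple poles
along all the $B_v$. The group $\mu_\ell$ permutes the valuations $v$, so $e$ preserves
this condition. Applying $e$ to \eqref{split}, we obtain
\begin{equation}\label{key}
F_k\cM\subseteq F_{k-1}\cM\cdot F_1\cD_X+\{f\,dx\in\cM\mid v(f)\ge-r\}.
\end{equation}
Since $v(y)=-b$, the minimum of $v(f)$ over $f\,dx\in F_k\cM$ is $\nu_k=o_k-ka-b$. By
\eqref{key}, we have $\nu_0\ge-r$ and $\nu_k\ge\min\{\nu_{k-1}-1,-r\}$ for $k\ge1$.
These are the required inequalities.
\end{proof}

\begin{corollary}\label{criteria}
With the notation of Theorem~\ref{bound}, the following hold.
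\begin{enumerate}
\item If $q\ge0$ is an integer and $b+ka>q+r+k-1$, then $I_k(D)$ lies in the symbolic
power $I_S^{(q)}$. When $a\ge b$, for instance when $\lceil D\rceil=Z$, it suffices that
$(k+1)b>q+r+k-1$.
\item We have $o_k\ge\min\{a-1,ka+b-r\}$. In particular, $I_k(D)\subseteq\mathfrak m_x$
if $x$ is a singular point of $Z$ and $k\mult_xZ+\mult_xD>n$.
\item For any fixed $k\ge n/2$, the divisor $Z$ is smooth if and only if
$I_k(D)=\cO_X(Z-\lceil D\rceil)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By induction, Theorem~\ref{bound} gives $o_k\ge k(a-1)+b-r$, hence (1). It gives (2)
because $o_{k-1}\ge0$. For (3), use Proposition~\ref{snc} in one direction, and
\eqref{period} together with (2) for $D_0$ in the other.
\end{proof}

Part (1) is \cite[Corollary 11.4]{MP} with $2k$ improved to $k$. Parts (2) and (3)
extend \cite[Corollaries 11.11 and 11.12]{MP} from $D=\alpha Z$ to all $D$. For reduced
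divisors, (2) is \cite[Theorem E]{MP1}.

\begin{example}[{\bf Ordinary singularities}]
Let $D=\alpha Z$ with $0<\alpha\le1$, and let $x\in Z$ be a point of multiplicity
$a\ge2$ with smooth projectivized tangent cone. Near $x$, the blow-up
$\psi\colon P\to X$ of $x$ is a log resolution. Choose $W$ over $P$, and let $\cM_P$ be
the module of $\psi^*D$. The natural map $\cD_P\to\psi^*\cD_X$ sends the complex $C_k$
formed over $P$ to the one formed over $X$. By Theorem~\ref{direct}(a), this gives
$\psi_*F_k\cM_P\subseteq F_k\cM$. By Proposition~\ref{snc}, $F_k\cM_P$ contains
$(F_0\cM_P)(k\widetilde Z)$, where $\widetilde Z$ is the strict transform. If $z$ defines
$Z$, then $wz^{-k}y\,dx$ is a section of the latter for every $w\in\cO_X$ with
$\ord_xw\ge(k+\alpha)a-n$. Thus, near $x$,
\[
\mathfrak m_x^q\subseteq I_k(D),\qquad q=\max\{0,\lceil(k+\alpha)a\rceil-n\}.
\]
By Corollary~\ref{criteria}(2), equality holds when $q\le a-1$, and $I_k(D)$ is trivial
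at $x$ exactly when $(k+\alpha)a\le n$. This recovers
\cite[Example 11.7 and Corollary 11.8]{MP}.
\end{example}

\subsection{Vanishing theorem}\label{s:van}
The following contains the three parts of \cite[Theorem 12.1]{MP}.

\begin{theorem}
Suppose that $X$ is projective, that $\ell D$ is integral, and that
$\cO_X(\ell D)\simeq M^{\ell}$ for a line bundle $M$. Let $L$ be a line bundle such that
either $L+Z-D$ is ample, or $U$ is affine and $L=M(-Z)$. Let $k\ge0$ be such that
$I_j(D)=\cO_X(Z-\lceil D\rceil)$ for $0\le j<k$. Put
\[
L_p=L(pZ-\lceil D\rceil),\qquad\mathcal F=\omega_X\otimes L((k+1)Z)\otimes I_k(D).
\]
\begin{enumerate}
\item If $L_p$ is ample for $2\le p\le k+1$, then $H^i(X,\mathcal F)=0$ for $i\ge2$. If
moreover $H^j(X,\Omega_X^{n-j}\otimes L_{k-j+2})=0$ for $1\le j\le k$, then also
$H^1(X,\mathcal F)=0$.
\item If $k\ge n+1$, then $Z$ is smooth and $I_k(D)=\cO_X(Z-\lceil D\rceil)$. If
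moreover $L_{k+1}$ is ample, then $H^i(X,\mathcal F)=0$ for all $i>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A section of $M^\ell$ defining $\ell D$ trivializes $M^\ell$ on $U$, and so defines a
cover $V=\mathbf{Spec}\bigoplus_{i=0}^{\ell-1}M^i|_U$. Locally this is the cyclic cover
of $D$, with $y$ a generator of $M$. We thus have a global filtered summand $\cM$ of
$\cN$, with $F_j\cM=\omega_X\otimes M\otimes J_j(D)$.

The bundle $A=L(Z)\otimes M^{-1}$ is ample, or else it is trivial and $V$ is affine.
Apply Lemma~\ref{nakano} with $T$ a point, and with $P=X$ or $P=T$ respectively.
Together with Theorem~\ref{direct}(b), it gives
\[
\mathbf H^i(X,\Spn_k(\cM)\otimes A)\subseteq
H^{i+k}(W,\Omega_W^{n-k}(\log B)\otimes g^*A)=0\quad\text{for}\quad i>0.
\]
Put $G_j=L((j+1)Z)\otimes I_j(D)$ for $j\ge0$ and $G_j=0$ for $j<0$. Then
$\Spn_k(\cM)\otimes A$ has $\Omega_X^{n-j}\otimes G_{k-j}/G_{k-j-1}$ in degree $-j$.
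Consequently, for a given $i>0$, its last term $\omega_X\otimes G_k/G_{k-1}$ has no
$H^i$ provided that
\[
H^{i+j-1}(X,\Omega_X^{n-j}\otimes G_{k-j})=0=
H^{i+j}(X,\Omega_X^{n-j}\otimes G_{k-j-1})\quad\text{for}\quad1\le j\le k.
\]
In (1), $G_j=L_{j+2}$ is ample for $0\le j<k$. So these groups vanish by Nakano
vanishing, except for the first when $i=1$, which is the additional hypothesis. Since
$\omega_X\otimes G_{k-1}$ has no higher cohomology by Kodaira vanishing, and
$\mathcal F=\omega_X\otimes G_k$, this proves (1).

In (2), $Z$ is smooth by Corollary~\ref{criteria}(3) applied to $I_n(D)$.
Proposition~\ref{snc} then gives $I_k(D)$, and
$\mathcal F=\omega_X(Z)\otimes L_{k+1}$. We conclude by Lemma~\ref{nakano} for the log
pair $(X,Z)$.
\end{proof}

\section{Restriction, semicontinuity, and subadditivity}

\subsection{Restriction theorem}\label{s:res}

\begin{theorem}\label{restriction}
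Let $Y\subseteq X$ be a smooth closed subvariety with no component contained in $Z$.
Then $J_k(D|_Y)\subseteq J_k(D)\cdot\cO_Y$. Equivalently, with $Z_Y=Z|_Y$ and
$Z'_Y=(Z_Y)_{\rm red}$,
\[
\cO_Y\big(-k(Z_Y-Z_Y')\big)\cdot I_k(D|_Y)\subseteq I_k(D)\cdot\cO_Y.
\]
If $Y$ is a general member of a basepoint-free linear system, or a general fiber of a
smooth morphism $X\to T$, then $I_k(D|_Y)=I_k(D)\cdot\cO_Y$.
\end{theorem}

\begin{proof}
The inclusion is local. Cutting by one hypersurface at a time, we may assume that $Y$ is
defined by the coordinate $t=x_n$. Choose a model in which the closure $Y'$ of
$\pi^{-1}(Y)$ is smooth and $B+Y'$ has simple normal crossings. Then $(Y',B|_{Y'})$ is a
model, over $Y$, of the cyclic cover of $D|_Y$. Let $C_k(Y')$ and $\cN_Y$ be its complex
and module. We identify $\omega_{Y'}(*B)$ with $\omega_W(*B)/t\omega_W(*B)$ by wedging
with $dt$, so that $\cN_Y=\cN/\cN t$.

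Right multiplication by $t$ on $C_k$ is given by
\[
(\eta\otimes\partial^\beta)t=t\eta\otimes\partial^\beta+
\beta_n\,\eta\otimes\partial^{\beta-(0,\dots,0,1)}.
\]
It is injective; let $\overline C_k$ be its cokernel. Since $R^1g_*C_k=0$, we have
$R^0g_*\overline C_k=F_k\cN/(F_k\cN)t$. Define
\[
\iota\colon C_k(Y')\to\overline C_k,\qquad
\eta\otimes\partial^\beta\mapsto(\tilde\eta\wedge dt)\otimes\partial^\beta
\qquad(\beta_n=0),
\]
where $\tilde\eta\in\Omega^p_W(\log B)$ is a local lift of $\eta$. Two lifts differ by a
section $\gamma$ of $\Omega^p_W(\log(B+Y'))(-Y')$. As $t$ is invertible away from $B+Y'$,
\[
\gamma\wedge\frac{dt}t\in\Omega_W^{p+1}(\log(B+Y'))(-Y')\subseteq\Omega_W^{p+1}(\log B).
\]
Hence $(\gamma\wedge dt)\otimes\partial^\beta\in C_k\,t$, and $\iota$ is well defined. It
commutes with $\delta$ because $dt\wedge dt=0$, and with $\ev$ because
$\partial_1,\dots,\partial_{n-1}$ commute with restriction to $t=0$. Applying $R^0g_*$,
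we see that the inclusion $F_k\cN_Y\subseteq\cN_Y$ factors through
$F_k\cN/(F_k\cN)t$. Thus $F_k\cN_Y$ lies in the image of $F_k\cN$, and applying $e$
gives $J_k(D|_Y)\subseteq J_k(D)\cdot\cO_Y$.

Suppose in addition that $g^*Y=Y'$. We claim that $\iota$ is a quasi-isomorphism, so
that equality holds. Give $\eta\otimes\partial^\beta$ the weight $\beta_n-\deg\eta$ in
$C_k$, and the weight $-1-\deg\eta$ in $C_k(Y')$. This defines finite increasing
filtrations, respected by $\iota$. The graded complex of $C_k(Y')$ has zero
differential. That of $\overline C_k$ has terms
\[
\bigoplus_{|\beta|\le k-j}\Omega_W^{n-j}(\log B)|_{Y'}\otimes\partial^\beta
\]
and differential
$\eta\otimes\partial^\beta\mapsto(dt\wedge\eta)\otimes\partial_n\partial^\beta$. Along
$Y'$, the form $dt$ is now part of a local basis of $\Omega^1_W(\log B)$. So the cycles
are spanned by the elements $(\eta\wedge dt)\otimes\partial^\beta$, and the boundaries by
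those with $\beta_n>0$. Thus $\gr\iota$ is a quasi-isomorphism, proving the claim.

Finally, cover $X$ by finitely many open sets, each with a cyclic cover and a fixed
model. If $Y$ is general in a basepoint-free system, then $g^*Y$ is smooth and
transverse to the strata of $B$ by Bertini's theorem, so the claim applies. Given
$X\to T$, we can shrink $T$ so that $W$ and all strata of $B$ are smooth over it. The
claim then applies at each step when a fiber is cut out by local coordinates on $T$. In
both cases $Z_Y$ is reduced for general $Y$, which completes the proof.
\end{proof}

\subsection{Semicontinuity theorem}\label{s:semi}
Let $f\colon X\to T$ be a smooth morphism of arbitrary varieties, with a section $s$.
Let $D$ be locally a positive rational multiple of an effective Cartier divisor flat over
$T$. Assume that its support is that of an effective Cartier divisor $Z$ which is flat
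over $T$ and has reduced fibers. Write $D_t$ for the restriction of $D$ to the fiber
$X_t$, and $\mathfrak m_{s(t)}$ for the ideal of $s(t)$ in $X_t$.

\begin{theorem}
For all $k\ge0$ and $q\ge1$, the set
$T_q=\{t\in T\mid I_k(D_t)\not\subseteq\mathfrak m^q_{s(t)}\}$ is open.
\end{theorem}

\begin{proof}
A subset of a Noetherian space is open if it contains a nonempty open subset of each
irreducible closed set that it meets. After base change to a resolution of such a closed
set, we may thus assume that $T$ is smooth and irreducible and $T_q\ne\emptyset$, and we
need only find a nonempty open set inside $T_q$. Now $X$ is smooth and $Z$ is reduced.
The set
\[
T'_q=\{t\in T\mid I_k(D)\cdot\cO_{X_t}\not\subseteq\mathfrak m^q_{s(t)}\}
\]
is open, being the locus where $I_k(D)$ has nonzero image in the fiber of the vector
bundle $f_*(\cO_X/I_{s(T)}^q)$. By Theorem~\ref{restriction}, it contains $T_q$, so it is
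nonempty, and it agrees with $T_q$ over a dense open subset of $T$.
\end{proof}

\subsection{Subadditivity theorem}\label{s:sub}

\begin{theorem}
Let $D_1$ and $D_2$ be effective $\QQ$-divisors on a smooth variety $X$, whose supports
$Z_1$ and $Z_2$ have no common component. Then
\[
I_k(D_1+D_2)\subseteq\sum_{i+j=k}I_i(D_1)\cdot I_j(D_2)\cdot\cO_X(-jZ_1-iZ_2)
\subseteq I_k(D_1)\cdot I_k(D_2).
\]
\end{theorem}

\begin{proof}
Working locally, take cyclic covers $V_1,V_2$ for the same $\ell$, with models $W_1,W_2$.
Then $W_1\times W_2$ is a model of $V_1\times V_2$ over $X\times X$, with module
$\cN_{12}=\cN_1\boxtimes\cN_2$. Exterior product maps $C_i(W_1)\boxtimes C_j(W_2)$ to
$C_{i+j}(W_1\times W_2)$, compatibly with $\ev$. It identifies the graded complex $K$ of
the product with the exterior product of those of the factors. By
Theorem~\ref{direct}(a) and the K\"unneth formula, the induced map
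$\gr\cN_1\boxtimes\gr\cN_2\to\gr\cN_{12}$ is an isomorphism. By induction on $k$,
\[
F_k\cN_{12}=\sum_{i+j=k}F_i\cN_1\boxtimes F_j\cN_2 .
\]
The function $y=y_1y_2$ maps $V_1\times V_2$ to the cyclic cover of
$p_1^*D_1+p_2^*D_2$, where $p_1,p_2$ are the projections. Using Lemma~\ref{functorial}
and applying $e_1\boxtimes e_2$, we get
\[
J_k(p_1^*D_1+p_2^*D_2)\subseteq\sum_{i+j=k}J_i(D_1)\boxtimes J_j(D_2).
\]
Theorem~\ref{restriction} for the diagonal now gives
\[
J_k(D_1+D_2)\subseteq\sum_{i+j=k}J_i(D_1)\cdot J_j(D_2)\subseteq J_k(D_1)\cdot J_k(D_2),
\]
where the second inclusion holds because $J_\bullet$ is increasing. It remains to
multiply by $\cO_X(-kZ_1-kZ_2)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
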